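\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{geometry}
\usepackage{tikz}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\M}{\operatorname{M}}
\newcommand{\wh}{\mathsf{w}}
\newcommand{\bl}{\mathsf{b}}
\newcommand{\dd}{\operatorname{det}}
\newcommand{\window}[2]{%
\begin{tikzpicture}[scale=0.36]
\foreach \pp in {-7,...,7}{\foreach \qq in {-7,...,7}{
 \pgfmathtruncatemacro{\keep}{(mod(\pp+\qq+20,2)==1)&&(max(abs(\pp),abs(\qq))>#1)}
 \ifnum\keep=1
  \pgfmathtruncatemacro{\tone}{30*mod(\pp+21,2)}
  \filldraw[fill=black!\tone] (\pp-1,\qq)--(\pp,\qq+1)--(\pp+1,\qq)--(\pp,\qq-1)--cycle;
 \fi}}
\draw[red,ultra thick] (#2,-2)--(8,-2) (-2,#2)--(-2,8) (-#2,2)--(-8,2) (2,-#2)--(2,-8);
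\node at (8.8,-2) {$I$}; \node at (-2,8.8) {$J$};
\node at (-8.8,2) {$K$}; \node at (2,-8.8) {$L$};
\end{tikzpicture}}

\begin{document}

\title{Domino Tilings of Aztec Windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An Aztec window is an Aztec diamond of order $x+w$ with the concentric Aztec diamond of order $x$ removed. We give a formula for its number of domino tilings for all $x$ and $w$, which solves Problem 14 in Propp's list of problems on the enumeration of matchings. For even $w$ the formula consists of explicit sums over the partitions contained in a staircase, and for odd $w$ it is a signed determinant of Delannoy numbers. We deduce the patterns observed by Wilson in 1996, including the appearance of fourth powers. Our proof adapts the method behind the snowflake-flipping theorems of Byun and Lai.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

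Elkies, Kuperberg, Larsen, and Propp showed that the Aztec diamond of order $N$ has $2^{N(N+1)/2}$ domino tilings \cite{EKLP}. Zare asked what happens when a smaller Aztec diamond is removed from the center. The resulting region, with inner order $x$ and outer order $x+w$, is called an \emph{Aztec window} of width $w$. Wilson computed its tiling numbers for $w=2,4,6,8,10$. For $w=6$, for example, he found
\[2^{17}\Big(\tfrac12\big(x+\tfrac32\big)^2+\tfrac78\Big)^4 .\]
In each case the answer was a composition of three polynomials. The innermost is $(x+w/4)^2$. The outermost is a square, twice a fourth power, or half a fourth power, according to the residue of $w$ modulo $8$. He found no pattern for the middle polynomial, and he asked why the fourth powers occur. Propp reproduced these observations in his list of open problems, whose Problem 14 asks for a general formula for the number of domino tilings of Aztec windows \cite{Propp98,Propp}.

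The following partial results are known. The case $x=1$, conjectured by Jockusch, was settled before the problem was posed. For fixed even $w$, Chiscanu bounded the tiling number by a polynomial in $x$, and Zare proved that it is a polynomial; see \cite{Propp}. General theorems on symmetric graphs \cite{Jock,Ciucu97} show that the number is a square or twice a square, but they do not give fourth powers. In 2025, Ciucu returned to the problem and obtained product formulas for holes of a different shape, the odd Aztec rectangles \cite{Ciucu25}. As he points out, the tiling numbers of the original windows have large prime factors, so a product formula is not expected for them. We are not aware of an earlier general formula, or of an earlier proof of the fourth-power pattern.

In this paper, we solve Problem 14. For even widths we give Wilson's middle polynomials explicitly, in terms of sums over the partitions contained in a staircase, and we prove the patterns described above. These formulas hold for rectangular windows as well. For odd widths we express the tiling number through one determinant of Delannoy numbers, and we find a second family of fourth powers.

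Our method comes from the snowflake-flipping theorem of Byun \cite{Byun} and its weighted extension by Lai \cite{Lai}. There, a hexagon with a central hole is cut along segments running from the hole to the boundary. Once the crossing sets on the cuts are fixed, the pieces are semihexagons with dents on two sides. By a shuffling identity \cite{Condon,Semitwodent,Lai}, each piece depends on the size of the hole only through a product with one factor for each dent. The pieces of an Aztec window are not semihexagons. We show that they can nevertheless be replaced by semihexagons, because the changes of basis needed on the two sides of a cut cancel. The shuffling identity then gives the dependence on the hole. One further step, which uses the Delannoy recurrence, splits the answer into factors and produces the fourth powers.

The main theorems are stated in Section \ref{Statement}, and Section \ref{Appl} derives Wilson's patterns and other consequences from them. In Section \ref{Proof} we reduce the theorems to three lemmas, which are proved in Section \ref{Lemmas}.

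\section{Statement of the main theorems}\label{Statement}

We draw the square lattice rotated by $45^\circ$. The \emph{cell} $(p,q)$ is the square with vertices $(p\pm1,q)$ and $(p,q\pm1)$, and a domino is a pair of cells that differ by $(\pm1,\pm1)$. For positive integers $x$ and $y$, the \emph{Aztec rectangle} $AR_{x,y}$ consists of the cells $(p,q)\in\mathbb Z^2$ with
\[|p|\le x,\qquad |q|\le y,\qquad p+q\equiv x+y+1 \pmod 2.\]
Thus $AR_{x,x}$ is the Aztec diamond of order $x$. For a positive integer $w$, let
\[W_w(x,y):=AR_{x+w,y+w}\setminus AR_{x,y},\qquad W_w(x):=W_w(x,x).\]
The regions $W_w(x)$ are the Aztec windows; see Figure \ref{fig}. We write $\M(R)$ for the number of tilings of a region $R$.

\begin{figure}[ht]\centering
\window{3}{4}\quad\window{2}{2}
\caption{The Aztec windows $W_4(3)$ (left) and $W_5(2)$ (right). The red segments are the cuts used in Section \ref{Proof}, marked with the names of their crossing sets.}\label{fig}
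\end{figure}

The box in row $i$ and column $j$ of a Young diagram has \emph{content} $j-i$. For partitions $\mu\subseteq\lambda$, let $f^{\lambda/\mu}$ be the number of standard Young tableaux of skew shape $\lambda/\mu$, and define
\begin{equation}\label{hdef}
h_{\lambda/\mu}(u):=\frac{f^{\lambda/\mu}}{|\lambda/\mu|!}\prod_{(i,j)\in\lambda/\mu}(u+j-i).
\end{equation}
We set $h_{\lambda/\mu}=0$ if $\mu\not\subseteq\lambda$. Empty products and empty determinants equal $1$. Conjugation of partitions negates contents, so
\begin{equation}\label{hconj}
h_{\lambda'/\mu'}(-u)=(-1)^{|\lambda|-|\mu|}\,h_{\lambda/\mu}(u).
\end{equation}
Let $\delta_k=(k,k-1,\dots,1)$ be the staircase partition, with $\delta_0=\emptyset$. We define the \emph{staircase polynomials}
\begin{equation}\label{Edef}
E_{k,l}(u,v):=\sum_{\mu\subseteq\delta_k\cap\delta_l}2^{|\mu|}\,h_{\delta_k/\mu}(u)\,h_{\delta_l/\mu}(v).
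\end{equation}
They satisfy $E_{k,l}(u,v)=E_{l,k}(v,u)$. The first few are
\begin{gather*}
E_{0,0}=1,\qquad E_{1,0}=u,\qquad E_{1,1}=uv+2,\qquad E_{2,1}=\tfrac13(u^2-1)(uv+6),\\
E_{2,2}=\tfrac19(u^2-1)(v^2-1)(uv+18)+8(uv+2).
\end{gather*}
For $m\ge1$, we also put
\[\Phi_m(u,v):=E_{m,m}(u+1,v)\,E_{m-1,m-1}(u-1,v)+E_{m-1,m}(u+1,v)\,E_{m,m-1}(u-1,v).\]

\begin{thm}\label{even}
Let $x$ and $y$ be positive integers. For $m\ge0$,
\begin{equation}\label{even2}
\M(W_{4m+2}(x,y))=2^{2m^2+8m+3}\,E_{m,m}(x+m,y+m+1)^2\,E_{m,m}(x+m+1,y+m)^2,
\end{equation}
and for $m\ge1$,
\begin{equation}\label{even0}
\M(W_{4m}(x,y))=2^{2m^2+6m-2}\,\Phi_m(x+m,y+m)^2.
\end{equation}
In particular,
\begin{equation}\label{fourth}
\M(W_{4m+2}(x))=2^{2m^2+8m+3}\,E_{m,m}(x+m,x+m+1)^4.
\end{equation}
\end{thm}

The \emph{Delannoy number} $D(i,j)$ counts the lattice paths from $(i,0)$ to $(0,j)$ with steps $(0,1)$, $(-1,1)$, and $(-1,0)$. We recall the classical formulas
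\begin{equation}\label{Del}
\sum_{i,j\ge0}D(i,j)s^it^j=\frac1{1-s-t-st},\qquad D(i,j)=\sum_{k\ge0}2^k\binom ik\binom jk.
\end{equation}

\begin{thm}\label{odd}
Let $x$ and $n$ be positive integers. If $x>n$, then $W_{2n-1}(x)$ has no tiling. If $x\le n$, then
\begin{equation}\label{oddeq}
\M(W_{2n-1}(x))=2^{(2x+1)n-3x}\Big(\det_{0\le i,j<n-x}\big((-1)^{ij}D(x+i,x+j)\big)\Big)^2.
\end{equation}
\end{thm}

Theorems \ref{even} and \ref{odd} together cover every Aztec window. Our third result is a counterpart of snowflake flipping. Define the polynomial
\begin{multline}\label{Zdef}
Z_n(x,y):=\sum_{k=0}^n\ \sum_{\lambda,\mu,\nu,\rho}2^{|\lambda|-|\mu|+|\nu|-|\rho|}\\
\times h_{\lambda/\mu}(x+k)\,h_{\nu/\mu}(y+k)\,h_{\nu/\rho}(x+k)\,h_{\lambda/\rho}(y+k),
\end{multline}
where $\lambda,\mu,\nu,\rho$ range over the partitions with at most $k$ rows and at most $n-k$ columns.

\begin{thm}\label{ring}
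For positive integers $n,x,y$, we have
\begin{equation}\label{ringeq}
\M(W_{2n}(x,y))=2^{n(n+1)}Z_n(x,y).
\end{equation}
Moreover, $Z_n(-n-x,-n-y)=Z_n(x,y)$ as polynomials in $x$ and $y$.
\end{thm}

\begin{rmk}\label{integer}
By Lemma \ref{shuffle} below, each $h$-factor in \eqref{Zdef} counts the lozenge tilings of a semihexagon with dents on two sides. So \eqref{ringeq} equates the domino tilings of a window with a weighted count of lozenge tilings of a ring of four semihexagons. The same lemma shows that $h_{\lambda/\mu}(u)$ is an integer whenever $u$ is an integer not smaller than the number of rows of $\lambda$. Hence all the values of $E_{k,l}$ occurring in Theorem \ref{even} are integers.
\end{rmk}

\section{Applications of the formulas}\label{Appl}

\subsection{Wilson's patterns}

Put $\kappa_m:=\prod_{i=1}^m 1/(2i-1)!!$. By the hook-length formula, $\kappa_m=f^{\delta_m}/|\delta_m|!$.

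\begin{cor}\label{Wilson}
For each even $w\ge2$, there is a polynomial $P_w$ determined by
\[P_{4m+2}(\xi^2)=E_{m,m}\big(\xi-\tfrac12,\xi+\tfrac12\big),\qquad P_{4m}(\xi^2)=\Phi_m(\xi,\xi).\]
The leading term of $P_{4m+2}(z)$ is $\kappa_m^2z^{m(m+1)/2}$, and that of $P_{4m}(z)$ is $2\kappa_m^2\kappa_{m-1}^2z^{m^2}$. With $z=(x+w/4)^2$, we have
\[\M(W_w(x))=\begin{cases}2^{2m^2+8m+3}P_w(z)^4&\text{if }w=4m+2,\\ 2^{2m^2+6m-2}P_w(z)^2&\text{if }w=4m.\end{cases}\]
This number is a perfect square if $w\equiv0\pmod4$, half a fourth power if $w\equiv2\pmod 8$, and twice a fourth power if $w\equiv6\pmod8$.
\end{cor}

\begin{proof}
The term of highest total degree in $E_{k,l}(u,v)$ comes from $\mu=\emptyset$ and equals $\kappa_k\kappa_lu^{|\delta_k|}v^{|\delta_l|}$. Since $|\delta_m|+|\delta_{m-1}|=m^2$, the term of highest total degree in $\Phi_m$ is $2\kappa_m^2\kappa_{m-1}^2(uv)^{m^2}$.

Staircases are self-conjugate, so \eqref{hconj} gives $E_{m,m}(-u,-v)=E_{m,m}(u,v)$. As $E_{m,m}$ is also symmetric, $E_{m,m}(\xi-\frac12,\xi+\frac12)$ is even in $\xi$. By \eqref{even0} and Theorem \ref{ring}, we have $\Phi_m(-u,-v)^2=\Phi_m(u,v)^2$ as polynomials. Thus $\Phi_m(-u,-v)=\pm\Phi_m(u,v)$, and the highest term shows that the sign is $+$. This proves that $P_w$ exists and has the stated leading term.

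The formula for $\M(W_w(x))$ now restates \eqref{even0} and \eqref{fourth}. For the last assertion, use Remark \ref{integer} and note that $2m^2+8m+3$ is congruent modulo $4$ to $3$ for even $m$ and to $1$ for odd $m$.
\end{proof}

The examples in Section \ref{Statement} give $P_2=1$, $P_4=2(z+1)$, $P_6=2\big(\frac12z+\frac78\big)$, and
\begin{align*}
P_8&=32\Big(\frac1{144}z^4+\frac7{72}z^3+\frac{41}{144}z^2+\frac{11}{18}z+1\Big),\\
P_{10}&=16\Big(\frac1{144}z^3+\frac{61}{576}z^2+\frac{451}{2304}z+\frac{967}{1024}\Big).
\end{align*}
The polynomials in parentheses are Wilson's middle polynomials as listed in \cite{Propp}. The resulting prefactors $2^3,2^8,2^{17},2^{28},2^{43}$ also agree with his. Formula \eqref{even2} answers his question about fourth powers: the count for a rectangular window has two squared factors, and they coincide when $x=y$.

\subsection{Windows with a large hole}

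Corollary \ref{Wilson} sharpens the results of Chiscanu and Zare by giving the degree and the leading coefficient. For fixed $m$ and $x\to\infty$,
\begin{align*}
\M(W_{4m+2}(x))&\sim2^{2m^2+8m+3}\,\kappa_m^8\,x^{4m(m+1)},\\
\M(W_{4m}(x))&\sim2^{2m^2+6m}\,\kappa_m^4\kappa_{m-1}^4\,x^{4m^2}.
\end{align*}

\subsection{Windows of odd width}

\begin{cor}
The window $W_{2n-1}(x)$ has a tiling if and only if $x\le n$. If $n-x=2k$ with $k$ a nonnegative integer, then
\[\M(W_{2n-1}(x))=2^{(2x+1)n-3x}(\det H)^4,\]
where $H=\big(D(x+2i,x+2j)+D(x+2i+1,x+2j)\big)_{0\le i,j<k}$.
\end{cor}

\begin{proof}
Let $x\le n$, and let $F$ be the symmetric matrix in \eqref{oddeq}. By \eqref{Del}, every finite principal submatrix of $(D(i,j))$ is positive definite. So the block of $F$ with even indices is positive definite, and the block with odd indices is negative definite. The Schur complement of the first block is then negative definite, and $\det F\ne0$.

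Suppose that $F$ has order $2k$. Add row $2i$ to row $2i+1$ for every $i$, and do the same with the columns. The entry in position $(2i+1,2j+1)$ becomes zero by the Delannoy recurrence, and the entry in position $(2i+1,2j)$ becomes $H_{ij}$. The new matrix is still symmetric, so $\det F=\pm(\det H)^2$.
\end{proof}

For example, let $x=3$ and $n=8$. The determinant in \eqref{oddeq} has order $5$ and absolute value $2^{20}\cdot3\cdot11\cdot101\cdot131\cdot6961$. Hence
\[\M(W_{15}(3))=2^{87}\cdot3^2\cdot11^2\cdot101^2\cdot131^2\cdot6961^2,\]
which is the value reported in \cite[Figure 1]{Ciucu25}.

\section{Proof of the main theorems}\label{Proof}

We cut the window into four corner regions and sum over the crossing sets on the cuts. This sum is the squared modulus of a single determinant, which we then evaluate.

We first fix some notation. Rows and columns of matrices are numbered from $0$, and matrices are $n\times n$ unless stated otherwise. The letters $I,J,K,L$ denote subsets of $\{0,\dots,n-1\}$, and $I^c$ is the complement of $I$ in this set. The submatrix of $X$ with rows $I$ and columns $J$ is $X_{I,J}$. A set $I$ of size $k$ \emph{corresponds} to the partition $\lambda$ if $I=\{\lambda_r+k-r:1\le r\le k\}$. This is a bijection onto the partitions with at most $k$ rows and at most $n-k$ columns. We put
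\[\zeta=\sqrt{-1},\qquad\sigma=\operatorname{diag}\big((-1)^i\big),\qquad\Omega=\operatorname{diag}(2^i),\qquad\widetilde X=\big((-1)^{ij}X_{ij}\big).\]

For a power series $g(s,t)$, let $[g]$ be the matrix whose $(i,j)$-entry is the coefficient of $s^it^j$. We use two immediate properties.
\begin{enumerate}
\item[(P1)] $\sigma[g(s,t)]\sigma=[g(-s,-t)]$.
\item[(P2)] If $\phi(0)=\psi(0)=1$, then multiplying $g$ by $\phi(s)\psi(t)$ multiplies $[g]$ on both sides by unitriangular matrices, and so preserves $\det[g]$.
\end{enumerate}

\subsection{Semihexagons}

For an integer $x\ge0$, let $B_x$ be the lower unitriangular matrix with entries $\binom{x+i}{i-j}$. For $x\ge1$, consider the trapezoid on the triangular lattice with top side $x$ and with $n$ rows, numbered $0,\dots,n-1$ from the top. Remove the leftmost unit triangle of each row in $I$ and the rightmost unit triangle of each row in $K^c$. We call the resulting dented semihexagon $S_{n,x}(I,K)$.

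\begin{lem}\label{shuffle}
Let $I$ and $K$ have size $k$ and correspond to $\lambda$ and $\mu$. For $x\ge0$,
\begin{equation}\label{shuffleeq}
\det(B_x)_{I,K}=h_{\lambda/\mu}(x+k).
\end{equation}
For $x\ge1$, this is the number of lozenge tilings of $S_{n,x}(I,K)$. Moreover,
\begin{equation}\label{Bid}
\sigma B_x\sigma=B_x^{-1},\qquad B_x^2=\Omega B_x\Omega^{-1}.
\end{equation}
\end{lem}

This lemma is not new. The dependence on $x$ in \eqref{shuffleeq} is the unweighted case of the shuffling identity \cite[Lemma 4.2]{Lai}, and binomial determinants of this kind were studied by Gessel and Viennot \cite{GV}. We include the short proof in Section \ref{Lemmas}.

For integers $x,y\ge0$, define
\[g_{x,y}(s,t):=\frac{1}{(1-s)^x(1-t)^y(1-s-t-st)},\qquad G^{x,y}:=[g_{x,y}].\]
Since $1-s-t-st=(1-s)(1-t)-2st$, we have
\[g_{x,y}=\sum_{k\ge0}2^k\frac{s^k}{(1-s)^{x+k+1}}\cdot\frac{t^k}{(1-t)^{y+k+1}},\]
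and therefore
\begin{equation}\label{LDU}
G^{x,y}=B_x\Omega B_y^T,\qquad\det G^{x,y}=2^{\binom n2}.
\end{equation}
For $\alpha\in\{0,1\}$, the set $\{\alpha,\alpha+2,\dots,\alpha+2k-2\}$ corresponds to the staircase $\delta_{k-1+\alpha}$. A set of size $k$ corresponding to $\mu$ has element sum $\binom k2+|\mu|$. Hence \eqref{LDU}, the Cauchy--Binet formula, and \eqref{shuffleeq} give
\begin{equation}\label{Eminor}
\det_{0\le i,j<k}\big(G^{x,y}_{2i+\alpha,\,2j+\beta}\big)=2^{\binom k2}E_{k-1+\alpha,\,k-1+\beta}(x+k,y+k)
\end{equation}
for $\alpha,\beta\in\{0,1\}$ and $k\ge1$, whenever the indices are less than $n$. This also holds for $k=0$ and $\alpha=\beta=1$.

\subsection{Cutting the window}

Let $W=W_w(x,y)$, and write $w=2n-\varepsilon$ with $\varepsilon\in\{0,1\}$. If $\varepsilon=1$, we assume that $x=y$. Each cell is, for a unique $(i,j)\in\mathbb Z^2$, one of
\[\wh(i,j)=(x+2-\varepsilon+2i,\ y+1-\varepsilon+2j),\qquad\bl(i,j)=(x+1-\varepsilon+2i,\ y+2-\varepsilon+2j).\]
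We call these cells white and black, respectively. For $1-\varepsilon\le a\le x$ and $1-\varepsilon\le b\le y$, the \emph{corner region} $C_{a,b}$ consists of the cells $\wh(i,j)$ and $\bl(i,j)$ of $W$ with $i\ge-a$ and $j\ge-b$. Its bottom row consists of the cells $\wh(i,-b)$ with $0\le i<n$. Its leftmost column consists of the cells $\bl(-a,j)$ with $0\le j<n$. Let $C_{a,b}(I,J)$ be the region obtained by deleting $\wh(i,-b)$ for $i\in I$ and $\bl(-a,j)$ for $j\in J$.

The next two lemmas are proved in Section \ref{Lemmas}. We also show there that the regions appearing in them have no tiling unless $|I|=|J|$.

\begin{lem}\label{cornereven}
If $\varepsilon=0$ and $|I|=|J|$, then
\[\M(C_{a,b}(I,J))=\det\big[2(1+s)^{b-1}(1+t)^{a-1}g_{b,a}\big]_{I,J}.\]
\end{lem}

\begin{lem}\label{cornerodd}
Let $\varepsilon=1$ and $|I|=|J|$. Put $V=(D(x+i,x+j))_{0\le i,j<n}$, and let $U$ be the $n\times x$ matrix with entries $D(i,l)$. Then
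\[\M(C_{0,0}(I,J))=\det (G^{0,0})_{I,J},\]
and $\M(C_{x,x}(I,J))$ is the coefficient of $\tau^x$ in $\det(V+\tau UU^T)_{I,J}$.
\end{lem}

Put $x'=x-1+\varepsilon$ and $y'=y-1+\varepsilon$. Consider the four parts of $W$ defined by
\begin{align*}
R_1&:\ p\ge-x',\ q\ge-y',& R_2&:\ p\le-x',\ q\ge y',\\
R_3&:\ p\le x',\ q\le y',& R_4&:\ p\ge x',\ q\le-y'.
\end{align*}
Here $R_1$ is the corner region $C:=C_{x,y}$, and $R_3$ is its image under the half-turn. The parts $R_2$ and $R_4$ are the reflections of $C':=C_{1-\varepsilon,1-\varepsilon}$ in the two coordinate axes.

Since $0\le x'\le x$ and $0\le y'\le y$, opposite parts are disjoint. Consecutive parts meet in a \emph{cut}, which is a row or column of $n$ cells of one color running from the hole to the outer boundary (see Figure \ref{fig}). We label the cells of each cut by $0,\dots,n-1$, starting at the hole. Every domino of $W$ lies in exactly one part, because the four defining quadrants cover the plane, the midpoint of a domino has non-integer coordinates, and a cut contains no domino.

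Given a tiling of $W$, let $I$, $J$, $K$, and $L$ record the cells of the cuts $R_4\cap R_1$, $R_1\cap R_2$, $R_2\cap R_3$, and $R_3\cap R_4$, respectively, that are covered by a domino of $R_2$ or $R_4$. These are the \emph{crossing sets} of the tiling. When they are fixed, the four parts are tiled independently. Thus
\begin{equation}\label{decomp}
\M(W)=\sum_{I,J,K,L}\M(C(I,J))\,\M(C'(K^c,J^c))\,\M(C(K,L))\,\M(C'(I^c,L^c)),
\end{equation}
and only quadruples with $|I|=|J|=|K|=|L|$ contribute. For matrices $X$ and $Y$, define the corresponding sum
\[\mathcal Z(X,Y):=\sum_{|I|=|J|=|K|=|L|}\det X_{I,J}\,\det Y_{K^c,J^c}\,\det X_{K,L}\,\det Y_{I^c,L^c}.\]

\begin{lem}\label{glue}
Let $X$ and $Y$ be real matrices of order $n$, with $Y$ invertible. Then
\begin{gather}
\mathcal Z(X,Y)=|\det(\sigma Y\sigma+\zeta X)|^2,\label{glue1}\\
|\det(\sigma X\sigma+\zeta X)|^2=2^n(\det\widetilde X)^2.\label{glue2}
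\end{gather}
\end{lem}

\begin{proof}
Put $T=\sigma Y^{-1}\sigma$. Jacobi's complementary minor identity states that $\det Y_{K^c,J^c}=\det Y\det T_{J,K}$. By the Cauchy--Binet formula,
\[\mathcal Z(X,Y)=(\det Y)^2\sum_I\det(XTXT)_{I,I}=(\det Y)^2\det\big(1+(XT)^2\big).\]
Now factor $1+(XT)^2=(1+\zeta XT)(1-\zeta XT)$ and use $\det Y=\det T^{-1}$ to obtain \eqref{glue1}. Identity \eqref{glue2} follows from
\[(-1)^{i+j}+\zeta=(1+\zeta)\zeta^{(i+j)^2}=(1+\zeta)\,\zeta^{i^2}\zeta^{j^2}(-1)^{ij}.\qedhere\]
\end{proof}

A similar determinant, with three sectors in place of four, occurs in the enumeration of cored hexagons in \cite{CEKZ}.

\subsection{Even widths}

The next lemma replaces the matrices of the large and the small corners by one common matrix, which is built from semihexagons by \eqref{LDU}.

\begin{lem}\label{evendet}
Let $n,x,y$ be positive integers, and put $G=G^{x,y}$. Then
\[\M(W_{2n}(x,y))=4^n|\det(\sigma G\sigma+\zeta G)|^2=8^n(\det\widetilde G)^2.\]
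\end{lem}

\begin{proof}
Put $\theta=(1+s)^{y-1}(1+t)^{x-1}$. By \eqref{decomp} and Lemma \ref{cornereven}, the tiling number is $\mathcal Z(X,Y)$ with $X=[2\theta g_{y,x}]$ and $Y=[2g_{1,1}]$. The matrix $Y$ is invertible by \eqref{LDU}. Since $g_{1,1}(-s,-t)=\theta\,g_{y,x}(-s,-t)$, property (P1) gives
\[\sigma Y\sigma+\zeta X=2\big[\theta\cdot\big(g_{y,x}(-s,-t)+\zeta g_{y,x}(s,t)\big)\big].\]
By (P2), the common factor $\theta$ does not affect the determinant. After removing it and transposing, we get
\[\det(\sigma Y\sigma+\zeta X)=2^n\det(\sigma G\sigma+\zeta G).\]
Both equalities now follow from Lemma \ref{glue}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{even}]
Write $g=g_{x,y}$ and $G=G^{x,y}$. By Lemma \ref{evendet}, we must evaluate $\det\widetilde G$ for $n=2m+1$ and for $n=2m$.

Let $c_j^{-}$ and $c_j^+$ be the $j$-th columns of $[(1-s)g]$ and $[(1+s)g]$. Subtract from each row of $\widetilde G$ the preceding row, working from the bottom up. This turns column $j$ into $c_j^-$ if $j$ is even, and into $\sigma c_j^+$ if $j$ is odd. Next, compare coefficients of $t^j$ in the identity
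\[(1-s)g-t(1+s)g=(1-s)^{-x}(1-t)^{-y}.\]
For $j=0$ we see that $c_0^-$ is the coefficient vector of $(1-s)^{-x}$. For $j\ge1$ we then obtain
\begin{equation}\label{colrel}
c_j^-=c_{j-1}^++\binom{y+j-1}{j}c_0^-.
\end{equation}
Subtracting multiples of column $0$ from the other even columns, we conclude that
\begin{equation}\label{paired}
\det\widetilde G=\det\big(c_0^-,\ \sigma c_1^+,\ c_1^+,\ \sigma c_3^+,\ c_3^+,\ \dots\big),
\end{equation}
where the list stops after $n$ columns.

For a vector $v$, put $v^0=(v+\sigma v)/2$ and $v^1=(v-\sigma v)/2$. These vectors are supported on the even and on the odd rows, respectively, and
\begin{equation}\label{split}
\det(\dots,\sigma v,v,\dots)=2\det(\dots,v^0,v^1,\dots).
\end{equation}
For a list of vectors, let $\dd_0$ and $\dd_1$ denote the determinants formed from their even rows and from their odd rows. Let $\alpha\in\{0,1\}$, and let $k$ be the number of rows of parity $\alpha$. We claim that
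\begin{align}
\dd_\alpha(c_0^-,c_1^+,c_3^+,\dots,c_{2k-3}^+)&=2^{\binom k2}E_{k-1+\alpha,\,k-1}(x+k-1,y+k),\label{minus}\\
\dd_\alpha(c_1^+,c_3^+,\dots,c_{2k-1}^+)&=2^{\binom k2}E_{k-1+\alpha,\,k}(x+k+1,y+k),\label{plus}
\end{align}
where $k\ge1$ in \eqref{minus} and $2k\le n$ in \eqref{plus}. By \eqref{colrel}, the left side of \eqref{minus} equals $\dd_\alpha(c_0^-,c_2^-,\dots,c_{2k-2}^-)$. Since $(1-s)g=g_{x-1,y}$, its value is given by \eqref{Eminor}. For \eqref{plus}, note that $(1+s)g=(1-s^2)g_{x+1,y}$. The factor $1-s^2$ acts unitriangularly on the rows of each parity, so it may be dropped, and \eqref{Eminor} applies again.

Let $n=2m+1$. The list in \eqref{paired} consists of $c_0^-$ and $m$ pairs. After we apply \eqref{split} to each pair, $m$ columns are supported on the $m$ odd rows. The matrix is then block triangular up to reordering, and
\begin{align*}
\det\widetilde G&=\pm2^m\dd_0(c_0^-,c_1^+,c_3^+,\dots,c_{2m-1}^+)\,\dd_1(c_1^+,c_3^+,\dots,c_{2m-1}^+)\\
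&=\pm2^{m^2+m}E_{m,m}(x+m,y+m+1)\,E_{m,m}(x+m+1,y+m).
\end{align*}
Here we used \eqref{minus} with $(\alpha,k)=(0,m+1)$ and \eqref{plus} with $(\alpha,k)=(1,m)$. Squaring and multiplying by $8^{2m+1}$ gives \eqref{even2}. Formula \eqref{fourth} follows from the symmetry of $E_{m,m}$.

Let $n=2m$. Put $c=c_0^-$ and $d=c_{2m-1}^+$, and let $\mathcal V$ be the list $c_1^+,c_3^+,\dots,c_{2m-3}^+$. The list in \eqref{paired} consists of $c$, then $m-1$ pairs, and then $\sigma d$. Move $\sigma d$ to the second place, and apply \eqref{split} to each pair. Now expand the first two columns $c^0+c^1$ and $d^0-d^1$ by linearity. A term vanishes unless exactly $m$ of its columns are supported on the even rows. The two surviving terms are
\[-\det(c^0,d^1,\dots)+\det(c^1,d^0,\dots)=-\det(c^0,d^1,\dots)-\det(d^0,c^1,\dots).\]
In both determinants on the right, the columns are supported alternately on the even and on the odd rows. Hence
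\[\det\widetilde G=-2^{m-1}\big(\dd_0(c,\mathcal V)\dd_1(d,\mathcal V)+\dd_0(d,\mathcal V)\dd_1(c,\mathcal V)\big).\]
Moving $d$ past $\mathcal V$ multiplies both products by the same sign. By \eqref{minus} and \eqref{plus} with $k=m$,
\[\det\widetilde G=\pm2^{m^2-1}\Phi_m(x+m,y+m).\]
Squaring and multiplying by $8^{2m}$ gives \eqref{even0}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ring}]
Put $G=G^{x,y}$ and $A=\Omega B_x\Omega^{-1}B_y^T$. By \eqref{LDU} and \eqref{Bid},
\[B_x(\sigma G\sigma+\zeta G)B_y^T=\Omega+\zeta B_x^2\,\Omega\,(B_y^2)^T=(1+\zeta A)\Omega.\]
So Lemma \ref{evendet} gives $\M(W_{2n}(x,y))=2^{n(n+1)}\det(1+A^2)$. By the Cauchy--Binet formula,
\[\det(1+A^2)=\sum\det(\Omega B_x\Omega^{-1})_{I,K}\det(B_y)_{J,K}\det(\Omega B_x\Omega^{-1})_{J,L}\det(B_y)_{I,L},\]
where the sum is over all $I,K,J,L$ of a common size $k$. Let these sets correspond to $\lambda,\mu,\nu,\rho$, in this order. By \eqref{shuffleeq}, the sum is $Z_n(x,y)$, which proves \eqref{ringeq}.

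For the symmetry, compare the term of $Z_n(x,y)$ indexed by $(k;\lambda,\mu,\nu,\rho)$ with the term of $Z_n(-n-x,-n-y)$ indexed by $(n-k;\lambda',\mu',\nu',\rho')$. The arguments of the $h$-factors in the latter are $-(x+k)$ and $-(y+k)$. By \eqref{hconj}, the two terms differ by the factor $(-1)^{2(|\lambda|-|\mu|+|\nu|-|\rho|)}=1$.
\end{proof}

\subsection{Odd widths}

\begin{proof}[Proof of Theorem \ref{odd}]
Let $U$ and $V$ be as in Lemma \ref{cornerodd}. For real $\tau$, put
\[\pi(\tau):=\det(N+\zeta\tau UU^T),\qquad N_{ij}:=(-1)^{i+j}D(i,j)+\zeta D(x+i,x+j).\]
By \eqref{glue1}, we have $\mathcal Z(V+\tau UU^T,G^{0,0})=|\pi(\tau)|^2$. The rank of $UU^T$ is at most $\min(x,n)$. This bounds the degree in $\tau$ of $\pi$ and of every minor of $V+\tau UU^T$. Take coefficients of $\tau^{2x}$, and use \eqref{decomp} and Lemma \ref{cornerodd}. We obtain
\[\M(W_{2n-1}(x))=|\pi_x|^2,\]
where $\pi_x$ is the coefficient of $\tau^x$ in $\pi$. In particular, there is no tiling if $x>n$.

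Assume that $r:=n-x\ge0$. Let $\Delta$ be the forward difference operator, and let $Q$ be the lower unitriangular matrix of the map
\[\big(f(0),\dots,f(n-1)\big)\longmapsto\big(f(0),\dots,f(x-1),\ \Delta^xf(0),\dots,\Delta^xf(r-1)\big).\]
By \eqref{Del}, $D(i,l)$ is a polynomial in $i$ of degree $l$. So the last $r$ rows of $QU$ vanish. Its first $x$ rows form the matrix $(D(i,l))_{0\le i,l<x}$, whose determinant is $2^{\binom x2}$ by \eqref{LDU}. Multiplying $N+\zeta\tau UU^T$ by $Q$ on the left and by $Q^T$ on the right therefore gives
\[\pi_x=\zeta^x\,2^{x(x-1)}\det_{0\le i,j<r}\big(\Delta_i^x\Delta_j^xN_{ij}\big),\]
where $\Delta_i$ and $\Delta_j$ act on the indices $i$ and $j$.

The recurrence $D(i+1,j+1)=D(i+1,j)+D(i,j+1)+D(i,j)$, valid for $i,j\ge0$, can be written in each of the two forms
\begin{gather*}
\Delta_i\Delta_jD(i,j)=2D(i,j),\\
\Delta_i\Delta_j\big((-1)^{i+j}D(i,j)\big)=2(-1)^{i+j}D(i+1,j+1).
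\end{gather*}
Applying each of them $x$ times, we find
\[\Delta_i^x\Delta_j^xN_{ij}=2^x\big((-1)^{i+j}+\zeta\big)D(x+i,x+j).\]
Now \eqref{glue2}, for matrices of order $r$, yields
\[|\pi_x|^2=2^{2x(x-1)+2xr+r}\Big(\det_{0\le i,j<r}\big((-1)^{ij}D(x+i,x+j)\big)\Big)^2.\]
The exponent equals $(2x+1)n-3x$, and \eqref{oddeq} follows.
\end{proof}

\section{Proof of the semihexagon and corner lemmas}\label{Lemmas}

We use the Lindstr\"om--Gessel--Viennot theorem \cite{Lind,GV} in the following form. Let $k$ sources and $k$ sinks be chosen in a finite acyclic directed graph, and form the matrix that counts the paths from each source to each sink. Its determinant is the signed number of families of $k$ vertex-disjoint paths from the sources to the sinks. The sign of a family is the sign of the permutation that it induces.

\begin{proof}[Proof of Lemma \ref{shuffle}]
With the convention $1/d!=0$ for $d<0$, we have
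\begin{equation}\label{gauge}
\binom{x+i}{i-j}=\frac{(x+i)!}{(x+j)!}\cdot\frac1{(i-j)!}.
\end{equation}
Taking the factorials out of the rows and columns gives
\[\det(B_x)_{I,K}=\prod_{r=1}^k\frac{(x+k+\lambda_r-r)!}{(x+k+\mu_r-r)!}\cdot\det_{1\le r,l\le k}\Big(\frac1{(\lambda_r-\mu_l-r+l)!}\Big).\]
By Aitken's formula \cite[Corollary 7.16.3]{EC2}, the last determinant equals $f^{\lambda/\mu}/|\lambda/\mu|!$ if $\mu\subseteq\lambda$, and it is zero otherwise. When $\mu\subseteq\lambda$, the product in front of it is the product in \eqref{hdef} at $u=x+k$. This proves \eqref{shuffleeq}.

For $x=0$, the identities \eqref{Bid} are the familiar formulas for the inverse and the square of Pascal's matrix. By \eqref{gauge}, $B_x$ is conjugate to $B_0$ by a diagonal matrix, so they hold for every $x$.

Finally, encode a lozenge tiling of $S_{n,x}(I,K)$ by the paths of lozenges that cross the unit edges parallel to its right side. These paths start at the left dents and end on the right side in the rows of $K$, and they preserve the order of the rows. A path from row $i$ to row $j$ makes $i-j$ rising steps and $x+j$ horizontal steps, in any order. So the path matrix is $(B_x)_{I,K}$.
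\end{proof}

For the corner regions, we use the standard encoding of domino tilings by paths; see, for example, \cite{LRS}. Call $(i,j)$ a \emph{node} if $-a\le i<n$, $-b\le j<n$, and $i$ and $j$ are not both negative. The nodes fill an L-shaped domain, which is a square when $a=b=0$. The cells of $C_{a,b}$ are exactly the cells $\wh(i,j)$ and $\bl(i,j)$ of the nodes, with one exception. If $\varepsilon=1$, then the cells
\begin{equation}\label{missing}
\wh(i,0)\ \text{ with } i<0\qquad\text{and}\qquad\bl(0,j)\ \text{ with } j<0
\end{equation}
lie in the hole.

The four neighbors of $\bl(i,j)$ are $\wh(i,j)$, $\wh(i,j+1)$, $\wh(i-1,j+1)$, and $\wh(i-1,j)$. Given a tiling of $C_{a,b}(I,J)$, draw a step from $(i,j)$ to $(i',j')\ne(i,j)$ whenever $\bl(i,j)$ and $\wh(i',j')$ form a domino. The possible steps are $(0,1)$, $(-1,1)$, and $(-1,0)$, and they make the nodes into a planar acyclic graph.

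Call a node a \emph{source} if its white cell is absent from $C_{a,b}(I,J)$, and a \emph{sink} if its black cell is absent. A node with both cells present either has no step, or has one incoming and one outgoing step. So the steps form vertex-disjoint paths joining all the sources to all the sinks, where a node with both cells absent is a path of length zero. Conversely, every such family comes from a unique tiling, in which the two cells of each unvisited node form a domino.

The sources are the nodes $(i,-b)$ with $i\in I$, and the sinks are the nodes $(-a,j)$ with $j\in J$. If $\varepsilon=1$, then \eqref{missing} adds $a$ sources and $b$ sinks. Thus, when $\varepsilon=0$ or $a=b$, there is no tiling unless $|I|=|J|$.

\begin{proof}[Proof of Lemma \ref{cornereven}]
Here $a,b\ge1$. By planarity, a disjoint family joins the elements of $I$ to those of $J$ in increasing order. It therefore suffices to show that the numbers of paths from $(i,-b)$ to $(-a,j)$ are the coefficients of $s^it^j$ in
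\begin{equation}\label{threefactors}
\frac{(1+s)^{b-1}}{(1-s)^b}\cdot\frac{2}{1-s-t-st}\cdot\frac{(1+t)^{a-1}}{(1-t)^a}.
\end{equation}
Split such a path at its last node of the form $(i',-1)$ and at its first node of the form $(-1,j')$. Then $i',j'\ge0$. The initial part consists of $b$ possibly empty runs of steps $(-1,0)$, separated by $b-1$ steps equal to $(0,1)$ or $(-1,1)$. So it is counted by the coefficient of $s^{i-i'}$ in the first factor of \eqref{threefactors}. In the same way, the final part is counted by the coefficient of $t^{j-j'}$ in the third factor.

The interior nodes of the middle part have nonnegative coordinates. If $i'=j'=0$, there are two middle parts: the single diagonal step, and the path through $(0,0)$. Otherwise, the middle part steps to $(i',0)$ or $(i'-1,0)$, follows an arbitrary path to $(0,j')$ or $(0,j'-1)$, and makes one last step. With $D=0$ at negative arguments, the number of choices is
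\[D(i',j')+D(i'-1,j')+D(i',j'-1)+D(i'-1,j'-1)=2D(i',j').\]
In both cases there are $2D(i',j')$ middle parts, which gives the second factor of \eqref{threefactors}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cornerodd}]
For $C_{0,0}(I,J)$, the nodes fill a square, with sources $(i,0)$ on the bottom side and sinks $(0,j)$ on the left side. The path matrix is $(G^{0,0})_{I,J}$, and planarity forces the identity permutation. This proves the first statement.

Now consider $C_{x,x}(I,J)$, with $I=\{i_0<\dots<i_{k-1}\}$ and $J=\{j_0<\dots<j_{k-1}\}$. There are \emph{outer} sources $(i_r,-x)$ and sinks $(-x,j_r)$ for $0\le r<k$. There are also \emph{inner} sources $(l-x,0)$ and sinks $(0,l-x)$ for $0\le l<x$. All of them lie on the boundary of the L-shaped domain, and no path leads from an inner source to an inner sink.

Suppose that, in a disjoint family, the path from $(i_r,-x)$ ends at an inner sink. This path separates the outer sources of smaller index from the outer sinks, so their paths also end at inner sinks. Hence $k\ge x$, and by planarity $(i_l,-x)$ is joined to $(0,l-x)$ for $0\le l<x$. Symmetrically, $(l-x,0)$ is joined to $(-x,j_l)$ for $0\le l<x$. The remaining paths join $(i_r,-x)$ to $(-x,j_r)$ for $x\le r<k$. If the outer endpoints are listed before the inner ones, every disjoint family thus induces a product of $x$ transpositions.

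We may add all the points $(i,j)$ with $-x\le i,j<0$ to the graph without changing the disjoint families. Indeed, a path from a source can reach such a point only by passing through an inner sink, and that sink is the endpoint of another path. In the enlarged graph, all the nonzero path counts are Delannoy numbers. We obtain
\[\M(C_{x,x}(I,J))=(-1)^x\det\begin{pmatrix}V_{I,J}&U_I\\U_J^T&0\end{pmatrix},\]
where $U_I$ consists of the rows of $U$ indexed by $I$. By the Schur complement formula,
\[(-1)^x\det\begin{pmatrix}V_{I,J}&U_I\\U_J^T&-\tau^{-1}1_x\end{pmatrix}=\tau^{-x}\det(V+\tau UU^T)_{I,J},\]
where $1_x$ is the identity matrix of order $x$. Letting $\tau\to\infty$ proves the second statement.
\end{proof}

\end{document}
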